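# Irregular dispersion prevents blow-up: the modulated NLS in higher dimensions and above the mass-critical power

Claude

*Autonomous unpublished manuscript*

**Abstract.** Chouk and Gubinelli proved that the cubic Schrödinger equation with irregularly modulated dispersion is globally well-posed in dimension one. We extend this to $\mathbb T^2$, $\mathbb T^3$ and $\mathbb R^3$, for large data and both signs of the nonlinearity. In dimensions $d\le3$, sufficiently irregular modulations give global well-posedness in $H^1$ for every power $1+4/d\le p<1+8/d$. For white noise dispersion we prove almost sure global existence in $H^1(\mathbb R^d)$ for $1+4/d\le p\le 1+6/d$, which includes the focusing cubic equation on $\mathbb R^3$. We also prove that the cubic equation with white noise dispersion is globally well-posed in $H^s(\mathbb T^2)$ for every $s>0$.

## 1. Introduction

Let $M=\mathbb R^d$ or $\mathbb T^d=(\mathbb R/2\pi\mathbb Z)^d$, with $1\le d\le3$. Let $w:[0,\infty)\to\mathbb R$ be continuous, with $w_0=0$. We study
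$$i\partial_tu+\dot w_t\,\Delta u=\lambda F(u),\qquad F(z)=|z|^{p-1}z,\quad\lambda=\pm1. \tag{1.1}$$
Put $S(\tau)=e^{i\tau\Delta}$, $U_t=S(w_t)$ and $u_t=U_tv_t$. As in [CG], (1.1) means
$$v_t=u_0-i\lambda\int_0^tU_{t'}^{-1}F(U_{t'}v_{t'})\,dt', \tag{1.2}$$
with the integral taken in $H^{-1}$. When $w=W$ is a Brownian motion, this is the mild form of the NLS with white noise dispersion, $i\,du+\Delta u\circ dW=\lambda F(u)\,dt$.

Fix $\theta=4/9$. An *$H^s$ solution* is a solution of (1.2) with $v\in C^\theta_{\rm loc}H^s$. This class contains the controlled paths of [CG], which have Hölder exponent $1/2$. *Global well-posedness* means that every datum has a unique global solution, and that $u_0\mapsto u\in C([0,T];H^s)$ is Lipschitz on bounded sets for every $T$.

The path $w$ is *$(\rho,\gamma)$-irregular* if, for all $T$, all intervals $I\subset[0,T]$ and all $\xi\in\mathbb R$,
$$\Big|\int_Ie^{i\xi w_t}dt\Big|\le C_T|I|^\gamma(1+|\xi|)^{-\rho}.$$
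Fractional Brownian motion of index $H$ is almost surely $(\rho,\gamma)$-irregular for $\frac12<\gamma<1$ and $\rho<(1-\gamma)/H$. This follows from [CaG] by interpolation with the trivial bound $|I|$.

### Previous results

The main theorem of Chouk and Gubinelli [CG, Theorem 1.8] gives global well-posedness of the cubic equation in $H^s(\mathbb T)$ and $H^s(\mathbb R)$, $s\ge0$, when $\rho,\gamma>1/2$. They also obtain local solutions on $\mathbb R^2$, and global solutions on $\mathbb R$ for powers up to $p=5$.

The modulation destroys conservation of energy. The global theory has therefore rested on conservation of mass and a local theory in $L^2$.

* **Euclidean space.** Large data global well-posedness is known up to the mass-critical power $p=1+4/d$. This is due to de Bouard–Debussche [dBD], Debussche–Tsutsumi [DT], Chouk–Gubinelli, Duboscq–Réveillac [DR] and Robert [Ro].
* **Tori.** Global results are known for $d=1$ and $p\le3$ [CG, St]; see [GLLO] for unconditional uniqueness. In higher dimensions, Tanaka [Ta], Robert [Ro] and Messing [Me] prove local well-posedness. Messing raises the question of global well-posedness in $H^s(\mathbb T^2)$, $s>0$, for Brownian modulation.
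* **Mass-supercritical powers.** The one-dimensional simulations of Belaouar, de Bouard and Debussche [BBD] led to the conjecture that white noise dispersion moves the critical power to $1+8/d$. The preprint [Du] states a supercritical result for special self-affine modulations, through modified Strichartz estimates. However, Robert [Ro] showed that modulation does not enlarge the range of Strichartz exponents. To our knowledge, no large data supercritical result is known for Brownian paths or for general irregular paths.

### New results

Throughout the paper,
$$a:=\frac{d(p-1)}2-2\in[0,2),\qquad\text{that is,}\qquad1+\frac4d\le p<1+\frac8d .$$
All the theorems hold for both signs of $\lambda$ and for data of any size.

**Theorem A (irregular modulations).** *Let $M=\mathbb R^d$ or $\mathbb T^d$, $d\le 3$. Let $w$ be $(\rho,\gamma)$-irregular with $\rho>1$, $\gamma>\frac12$ and*
$$a<2\gamma\min(1,\rho-1).$$
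*Then (1.1) is globally well-posed in $H^1(M)$, and*
$$\sup_{t\le T}\|\nabla u_t\|_2\le2\|\nabla u_0\|_2+C(T,w,p,\|u_0\|_2).$$
*If $p$ is an odd integer, (1.1) is globally well-posed in $H^s(M)$ for all $s\ge1$.*

In particular, the cubic equation on $\mathbb T^3$ and $\mathbb R^3$ is globally well-posed if $\rho>1+\frac1{2\gamma}$, hence whenever $\rho\ge2$. Fractional Brownian motion with $H<\frac14$ allows every $a<2-4H$. So each power $p<1+8/d$ in our range is reached for small $H$. On the line, the range $p\le5$ of [CG] extends to $p<9$ for $H^1$ data.

**Theorem B (the two-dimensional torus).** *Let $p=3$. Suppose that $w$ is $(\rho,\gamma)$-irregular with $\rho>1$ and $\gamma>\frac12$, or that $w$ is a Brownian path outside a fixed null set. Then (1.1) is globally well-posed in $H^s(\mathbb T^2)$ for every $s>0$.*

This answers Messing's question in the pathwise sense.

**Theorem C (white noise dispersion).** *Let $w=W$ be a standard Brownian motion, $d\le3$ and $1+\frac4d\le p\le1+\frac6d$. For every $u_0\in H^1(\mathbb R^d)$, almost surely (1.1) has a unique global $H^1$ solution. This solution is adapted.*

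The endpoint is included, so Theorem C covers the cubic equation on $\mathbb R^3$ and the septic equation on $\mathbb R$. For $w_t=t$ and $\lambda=-1$, every equation in Theorem C has solutions that blow up in finite time [Caz, Chapter 6].

The results have the following limits. Our deterministic theorems need $\rho>1$, whereas $\rho>\frac12$ suffices for the one-dimensional cubic equation. The null set in Theorem C may depend on $u_0$. For Brownian motion we do not reach the range $1+6/d<p<1+8/d$.

### Ideas and credit

The linear flow conserves $\|\nabla u\|_2^2$. Along (1.1), the time derivative of this quantity is a multiple of
$$\partial_\tau\|S(\tau)v_t\|_{p+1}^{p+1}\Big|_{\tau=w_t}.$$
For Theorem A we move $\partial_\tau$ onto the local time of $w$. This shows that the kinetic energy alone is almost conserved. Almost conservation laws were combined with sewing arguments for the modulated KdV equation in [CGLLO].

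Brownian local time is too rough for this argument. For Theorem C we remove $\partial_\tau$ with an Itô corrector, in the spirit of the Itô–Tanaka trick [FGP]. We control the errors by a stochastic form of the interaction Morawetz estimate of [CKSTT, CGT, PV]. Unlike the deterministic estimate, it does not depend on the sign of the nonlinearity.

Theorem B uses the Strichartz estimate and the logarithmic iteration of Herr and Kwak [HK]. The modulation supplies the small factor that they obtain from small mass. Messing [Me] proved a version in expectation of our estimate (4.2).

## 2. Local theory

Fix $T$. In Sections 2–4, time intervals $I$ lie in $[0,T]$ and have length at most $1$.

### 2.1 Local times

The local time $L_I$ is defined by $\int_I\varphi(w_t)\,dt=\int\varphi(\tau)L_I(\tau)\,d\tau$. Write $[\,\cdot\,]_\beta$ for the $\beta$-Hölder seminorm. If $w$ is $(\rho,\gamma)$-irregular with $\rho>1$, Fourier inversion gives
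$$\|L_I\|_\infty+[L_I]_\beta\lesssim|I|^\gamma,\qquad0<\beta<\min(1,\rho-1). \tag{2.1}$$

For Brownian motion, almost surely, for all $T$ and $\varepsilon>0$,
$$\operatorname{diam}W(I)+\|L_I\|_\infty\lesssim|I|^{1/2-\varepsilon},\qquad[L_I]_{1/4}\lesssim|I|^{3/8-\varepsilon}. \tag{2.2}$$
These bounds are classical. Up to translation, $L_I$ has the law of $|I|^{1/2}L_{[0,1]}(|I|^{-1/2}\,\cdot)$. The variables $\|L_{[0,1]}\|_\infty$ and $[L_{[0,1]}]_{1/4}$ have all moments (see [RY, Chapters VI and XI]). Kolmogorov's criterion for $t\mapsto L_{[0,t]}$ then gives the local time bounds.

In this section we use only that $\|L_I\|_\infty\lesssim|I|^\gamma$ for some $\gamma\in(\theta,1]$. This holds in both cases.

### 2.2 A weighted Strichartz estimate

For $N\ge1$ and $s>0$, set
$$\|f\|_{s,N}=\|f\|_2+N^{-s}\|f\|_{H^s}.$$
Let $s_c=\frac a{p-1}=\frac d2-\frac2{p-1}$. Our assumptions give $0\le s_c<1$ and $p\ge7/3$.

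**Lemma 2.1.** *For every bounded interval $J$ and every $b\in(a,p-1)$,*
$$\int_J\int_M|S(\tau)f|^{p-1}|S(\tau)g|^2\,dx\,d\tau\lesssim N^b\|f\|_{1,N}^{p-1}\|g\|_2^2. \tag{2.3}$$

*Proof.* Let $q_0=2(d+2)/d$. If $q\ge q_0$ and $\hat f$ is supported in a cube of side $K\ge1$, then
$$\|Sf\|_{L^q(J\times M)}\lesssim K^{\frac d2-\frac{d+2}q+\varepsilon}\|f\|_2. \tag{2.4}$$
On $\mathbb R^d$ this follows from the Strichartz and Bernstein inequalities, with $\varepsilon=0$. On $\mathbb T^d$ it is the theorem of Bourgain and Demeter [BD], combined with Galilean invariance.

Take $q=(p-1)(d+2)/2\ge q_0$. Then $\frac{p-1}q+\frac2{q_0}=1$ and $\frac d2-\frac{d+2}q=s_c$. We claim that, if $\hat f$ is supported in $|\xi|\le K$,
$$\int_J\int_M|Sf|^{p-1}|Sg|^2\lesssim K^{a+\varepsilon}\|f\|_2^{p-1}\|g\|_2^2. \tag{2.5}$$
On $\mathbb R^d$ this follows from Hölder's inequality and $\|Sg\|_{L^{q_0}}\lesssim\|g\|_2$.

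On $\mathbb T^d$, the function $Sf$ is reproduced by convolution with a product of de la Vallée Poussin kernels. Each factor is a linear combination of two Fejér kernels. So the product is bounded in modulus by a trigonometric polynomial $\psi\ge0$ of degree $O(K)$ with $\int\psi\lesssim1$. Jensen's inequality gives
$$|Sf|^{p-1}\lesssim\Theta:=\psi*|Sf|^{p-1}.$$
Split $g=\sum g_C$ over frequency cubes of side $K$. Since $\Theta\ge0$ has spatial frequencies $O(K)$,
$$\iint\Theta|Sg|^2\lesssim\sum_C\iint\Theta|Sg_C|^2\lesssim\|Sf\|_{L^q}^{p-1}\sum_C\|Sg_C\|_{L^{q_0}}^2.$$
Now (2.4) gives (2.5).

For general $f$, sum its dyadic pieces by the triangle inequality in $L^{p-1}(|Sg|^2dx\,d\tau)$. This bounds the left side of (2.3) by $C\|f\|_{H^s}^{p-1}\|g\|_2^2$, where $s=b/(p-1)\in(s_c,1)$. Finally, $\|f\|_{H^s}\le N^s\|f\|_{1,N}$ by interpolation. ∎

### 2.3 From constant paths to Hölder paths

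For a path $v$ in a Banach space $E$, put
$$\|v\|_{\mathcal C(I;E)}=\sup_{t\in I}\|v_t\|_E+|I|^\theta\sup_{t\ne t'}\frac{\|v_t-v_{t'}\|_E}{|t-t'|^\theta}.$$
This norm increases with $I$. We write $\mathcal CE$ when $I$ is understood. Let $v^{(k)}$ be the step function obtained by freezing $v$ at the left endpoints of the $2^k$ dyadic subintervals of $I$.

**Lemma 2.2.** *Let $q\ge4/3$. Let $n_t:E\to[0,\infty]$ be a jointly measurable family of lower semicontinuous seminorms. Suppose that*
$$\int_{I'}n_t(f)^q\,dt\le A\,(|I'|/|I|)^\gamma\|f\|_E^q$$
*for all $f\in E$ and all intervals $I'\subset I$. Then, for all such $I'$,*
$$\int_{I'}n_t(v_t)^q\,dt\lesssim A\,(|I'|/|I|)^\gamma\|v\|_{\mathcal C(I;E)}^q.$$

*Proof.* By monotonicity of the norm, it suffices to treat $I'=I$. Applying the hypothesis on each dyadic subinterval gives
$$\int_In_t\big(v^{(k)}_t-v^{(k-1)}_t\big)^qdt\lesssim A\,2^{k(1-\gamma-q\theta)}\|v\|_{\mathcal CE}^q.$$
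Here $\gamma+q\theta>\frac73\cdot\frac49>1$. Sum over $k$ by Minkowski's inequality, and conclude by Fatou's lemma. ∎

Let $E$ be $H^s$ with the norm $\|\cdot\|_{s,N}$. Suppose that, for all intervals $I'\subset I$,
$$\int_{I'}\int_M|U_tf|^{p-1}|U_tg|^2\le\eta\,(|I'|/|I|)^\gamma\|f\|_E^{p-1}\|g\|_2^2. \tag{W}$$
By Lemma 2.1 and the bound on $\|L_{I'}\|_\infty$,
$$\text{(W) holds for }s=1\text{ with }\eta=C|I|^\gamma N^b. \tag{2.6}$$

Apply Lemma 2.2 to (W), first in $f$ with $q=p-1$, and then in $g$ with $q=2$. The Cauchy–Schwarz and Hölder inequalities then give, for paths $v^1,v^2,g^1,g^2$,
$$\int_{I'}\int_M|Uv^1|^{p-2}|Uv^2||Ug^1||Ug^2|\lesssim\eta\Big(\frac{|I'|}{|I|}\Big)^\gamma\|v^1\|_{\mathcal CE}^{p-2}\|v^2\|_{\mathcal CE}\|g^1\|_{\mathcal CL^2}\|g^2\|_{\mathcal CL^2}. \tag{2.7}$$

### 2.4 Local solutions

Let $\Pi_{\le n}$ be the Fourier projection onto $|\xi|\le n$. The *truncated equation* is (1.2) with $\Pi_{\le n}$ applied to its right side. It is an ODE in $\Pi_{\le n}L^2$ with a locally Lipschitz vector field. It conserves mass, so its solutions $v^n$ are global.

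**Proposition 2.3.** *Let $s=1$, or let $p$ be an odd integer and $s>0$. Assume (W) on $I=[t_0,t_1]$. There is $c>0$ such that the following holds if $\|f\|_E\le R$ and $\eta R^{p-1}\le c$. All constants are independent of $N$, $I$ and $n$.*

1. *There is a unique solution $v\in C^\theta(I;E)$ with $v_{t_0}=f$. It satisfies $\|v\|_{\mathcal CE}\lesssim R$, conserves mass, and is a Lipschitz function of $f$. If $s=1$, then*
$$\|v_t-v_{t'}\|_E\lesssim R\,(|t-t'|/|I|)^\gamma. \tag{2.8}$$
2. *The truncated solutions satisfy the same bounds and converge to $v$ in $\mathcal CE$.*
3. *If $p$ is odd and $s'>s$, then $\|v\|_{\mathcal CH^{s'}}\lesssim\|f\|_{H^{s'}}$, provided $c$ is also small in terms of $s'$.*

*Proof.* We solve $v=f-i\lambda\mathcal D(v)$, where $\mathcal D(v)_t=\int_{t_0}^tU_{t'}^{-1}F(U_{t'}v_{t'})\,dt'$. Increments of $\mathcal D$ are estimated in $L^2$ by duality, using (2.7) with a constant path $g^2$.

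*The case $s=1$.* Since $p>2$,
$$|F(u)-F(\tilde u)|\lesssim(|u|+|\tilde u|)^{p-1}|u-\tilde u|,$$
$$|\nabla(F(u)-F(\tilde u))|\lesssim(|u|+|\tilde u|)^{p-1}|\nabla(u-\tilde u)|+(|u|+|\tilde u|)^{p-2}|u-\tilde u||\nabla\tilde u|. \tag{2.9}$$
Hence the increment of $\mathcal D(v)-\mathcal D(\tilde v)$ over $I'$ has $E$-norm at most
$$C\eta\,(|I'|/|I|)^\gamma\big(\|v\|_{\mathcal CE}+\|\tilde v\|_{\mathcal CE}\big)^{p-1}\|v-\tilde v\|_{\mathcal CE}.$$
As $\gamma>\theta$, we have a contraction on the ball of radius $2R$ in $\mathcal CE$. This gives existence, Lipschitz dependence and (2.8).

*The case of odd $p$.* Let $\Pi_K$, $K=1,2,4,\dots$, be the sharp dyadic projections, and put
$$\|v\|_{X^s}^2=\sum_KK^{2s}\|\Pi_Kv\|_{\mathcal CL^2}^2.$$
This norm dominates $\|v\|_{\mathcal CH^s}$ up to a constant. Regard $\mathcal D$ as a real $p$-linear map, and decompose the product according to the first factor of highest dyadic frequency $K$. Each term contains one factor $\Pi_Kv^j$. Its other factors are $\Pi_{\le K}v^i$ or $(\Pi_{\le K}-\Pi_K)v^i$, and its frequencies are at most $pK$. Thus (2.7) gives
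$$\|\Pi_{K'}\mathcal D(v^1,\dots,v^p)\|_{\mathcal CL^2}\lesssim\eta\sum_j\sum_{K\ge K'/(2p)}\|\Pi_Kv^j\|_{\mathcal CL^2}\prod_{i\ne j}\|v^i\|_{\mathcal CE}.$$
By Schur's test, for every $s'>0$,
$$\|\mathcal D(v^1,\dots,v^p)\|_{X^{s'}}\lesssim\eta\sum_j\|v^j\|_{X^{s'}}\prod_{i\ne j}\|v^i\|_{\mathcal CE}. \tag{2.10}$$
The same bound with $\mathcal CL^2$ in place of $X^{s'}$ follows directly from (2.7). We therefore have a contraction on a ball of radius $CR$ for the norm $\|v\|_{\mathcal CL^2}+N^{-s}\|v\|_{X^s}$. By (2.10), the Picard iterates stay bounded in $X^{s'}$ by $C\|f\|_{H^{s'}}$. This proves part 3.

*Uniqueness.* If two solutions in $\mathcal CE$ agree at the left endpoint of $I'$, then (2.7) gives
$$\|v-\tilde v\|_{\mathcal C(I';L^2)}\le C_{v,\tilde v}\,(|I'|/|I|)^\gamma\|v-\tilde v\|_{\mathcal C(I';L^2)}.$$
So they agree on successive short intervals.

*Truncation.* The estimates above are unaffected by $\Pi_{\le n}$, and
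$$v^n-v=(\Pi_{\le n}-1)v-i\lambda\Pi_{\le n}\big(\mathcal D(v^n)-\mathcal D(v)\big).$$
The last term is absorbed in the contraction norm. The first tends to zero in that norm. For $s=1$ this follows from uniform convergence, (2.8) and $\gamma>\theta$. In $X^s$ it is controlled by the tail of a convergent series. This proves part 2, and mass conservation passes to the limit. ∎

By (2.6), each $H^1$ datum has a maximal solution on an interval $[0,T^*)$. If $T^*<\infty$, then $\|\nabla u_t\|_2\to\infty$ as $t\uparrow T^*$. Iterating the proposition shows that $v^n\to v$ in $H^1$, uniformly on compact subsets of $[0,T^*)$.

## 3. Proof of Theorem A

Choose $0<\beta<\min(1,\rho-1)$ and $b\in(a,p-1)$ with $b<2\gamma\beta$. Constants may depend on these exponents, on $T$ and $w$, and on an upper bound for $\|u_0\|_2$. They do not depend on $N$ or $n$. Let $E=(H^1,\|\cdot\|_{1,N})$.

**Lemma 3.1 (almost conservation).** *There is $c>0$ with the following property. If $\|\nabla v_{t_0}\|_2\le N$ and $I=[t_0,t_1]$ has length at most $cN^{-b/\gamma}$, then the solution exists on $I$ and*
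$$\big|\|\nabla v_{t_1}\|_2^2-\|\nabla v_{t_0}\|_2^2\big|\lesssim N^{2-2\beta}.$$

*Proof.* Proposition 2.3 applies with $R\lesssim1$, by (2.6). By part 2 of that proposition, we may assume that $v$ solves the truncated equation. For $f\in\Pi_{\le n}L^2$, put $P(\tau,f)=\|S(\tau)f\|_{p+1}^{p+1}$. Then
$$\partial_\tau P(\tau,f)=(p+1)\operatorname{Im}\int\overline{\nabla F(S(\tau)f)}\cdot\nabla S(\tau)f\,dx,$$
and the equation gives
$$\frac d{dt}\|\nabla v_t\|_2^2=-\frac{2\lambda}{p+1}\,\partial_\tau P(w_t,v_t). \tag{3.1}$$

Let $J=w([0,T])+[-1,1]$. Let $f,g\in\Pi_{\le n}L^2$ have $E$-norms $O(1)$. Lemma 2.1, the pointwise bounds (2.9) and Hölder's inequality give
$$\int_J\big|\partial_\tau^jP(\tau,f)-\partial_\tau^jP(\tau,g)\big|\,d\tau\lesssim N^{b+2j}\|f-g\|_E,\qquad j=0,1. \tag{3.2}$$

For $I'\subset I$ define
$$\mathcal E_{I'}(f)=\int_{I'}\partial_\tau P(w_t,f)\,dt=\int\partial_\tau P(\tau,f)\,L_{I'}(\tau)\,d\tau.$$
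Let $\tilde L$ be a mollification of $L_{I'}$ at scale $N^{-2}$, supported in $J$. By (2.1),
$$\|L_{I'}-\tilde L\|_\infty\lesssim|I'|^\gamma N^{-2\beta},\qquad\|\partial_\tau\tilde L\|_\infty\lesssim|I'|^\gamma N^{2-2\beta}.$$
For the term with $L_{I'}-\tilde L$, use (3.2) with $j=1$. For the term with $\tilde L$, integrate by parts and use (3.2) with $j=0$. We obtain
$$|\mathcal E_{I'}(f)-\mathcal E_{I'}(g)|\lesssim|I'|^\gamma N^{b+2-2\beta}\|f-g\|_E. \tag{3.3}$$

Let $\Sigma_k=\int_I\partial_\tau P(w_t,v_t^{(k)})\,dt$, with the step functions of Section 2.3. By continuity, $\Sigma_k\to\int_I\partial_\tau P(w_t,v_t)\,dt$. Since $|I|^\gamma N^b\lesssim1$ and $\mathcal E_I(0)=0$, estimates (3.3) and (2.8) give
$$|\Sigma_0|\lesssim N^{2-2\beta},\qquad|\Sigma_k-\Sigma_{k-1}|\lesssim2^k\,2^{-k\gamma}\,2^{-k\gamma}N^{2-2\beta}.$$
These bounds are summable because $\gamma>1/2$. The lemma now follows from (3.1). ∎

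Take $N=\max(2\|\nabla u_0\|_2,N_0)$. Divide $[0,T]$ into $O(N^{b/\gamma})$ intervals to which Lemma 3.1 applies. As long as $\|\nabla v\|_2\le N$ at their left endpoints, the total change in $\|\nabla v\|_2^2$ is at most $CN^{2-2\beta+b/\gamma}$.

Since $b<2\gamma\beta$, this is at most $N^2/2$ when $N_0$ is large. By induction, the solution exists on $[0,T]$ and
$$\|\nabla u_t\|_2^2=\|\nabla v_t\|_2^2\le\tfrac14N^2+\tfrac12N^2<N^2.$$
Iterating Proposition 2.3 gives Lipschitz dependence.

For odd $p$ and $s>1$, part 3 of the proposition bounds the $H^s$ norm on $[0,T]$. Part 1, applied in $H^s$ with $N=1$ on short intervals, gives Lipschitz dependence in $H^s$. ∎

## 4. Proof of Theorem B

Here $M=\mathbb T^2$ and $p=3$. Let $\hat f$ be supported in a square of side $O(K)$, with $K\ge3$, and put $\Lambda=\log K$. Herr and Kwak [HK, Theorem 1.2] proved that
$$\int_J\|S(\tau)f\|_4^4\,d\tau\lesssim\|f\|_2^4\qquad\text{for every interval with }|J|\le1/\Lambda. \tag{4.1}$$
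We claim that, for some $\gamma\in(\theta,1]$,
$$\int_I\|U_tf\|_4^4\,dt\lesssim\big(\Lambda|I|+|I|^\gamma\big)\|f\|_2^4. \tag{4.2}$$
Normalize $\|f\|_2=1$.

*Irregular paths.* Write $\|S(\tau)f\|_4^4=\sum_{k\in\mathbb Z}c_ke^{ik\tau}$. Replacing $\hat f$ by $|\hat f|$ gives a function $\sum\tilde c_ke^{ik\tau}$ with $\tilde c_k\ge|c_k|$. Integrate this function against the Fejér kernel of order $2m$, which is $O(m(1+m|\tau|)^{-2})$ on $[-\pi,\pi]$. By (4.1),
$$\sum_{|k|\le m}|c_k|\lesssim\sum_{j\ge0}\frac m{(1+mj/\Lambda)^2}\lesssim m+\Lambda.$$
Use $|\int_Ie^{ikw_t}dt|\le|I|$ for $|k|\le\Lambda$, and irregularity for larger $k$. The left side of (4.2) is then at most a constant times
$$\Lambda|I|+|I|^\gamma\sum_{m\ge\Lambda,\ m\text{ dyadic}}m^{1-\rho}.$$
This proves (4.2), since $\rho>1$.

*Brownian paths.* Partition $\mathbb R$ into intervals $J$ of length $1/\Lambda$. By (4.1), it suffices to bound $\sum_J\sup_JL_I$. We use (2.2).

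If $\Lambda|I|^{1/2}\le1$, the support of $L_I$ meets $O(|I|^{-\varepsilon})$ of these intervals. The sum is then $O(|I|^{1/2-2\varepsilon})$.

Otherwise the support meets $O(\Lambda|I|^{1/2-\varepsilon})$ intervals. On each of them,
$$\sup_JL_I\le\Lambda\int_JL_I+\Lambda^{-1/4}[L_I]_{1/4}.$$
The sum is therefore at most a constant times
$$\Lambda|I|+\Lambda^{3/4}|I|^{7/8-2\varepsilon}=\Lambda|I|+(\Lambda|I|)^{3/4}\big(|I|^{1/2-8\varepsilon}\big)^{1/4}.$$
Young's inequality gives (4.2) with $\gamma=\frac12-8\varepsilon$, which exceeds $\theta$ for small $\varepsilon$.

*Iteration.* Suppose $\hat f$ is supported in $|\xi|\le K$. Split $g$ over frequency squares of side $K$. The products $U_tf\,U_tg_C$ are almost orthogonal, so (4.2) gives
$$\|Uf\,Ug\|_{L^2(I'\times\mathbb T^2)}^2\lesssim\big(|I'|\log K+|I'|^\gamma\big)\|f\|_2^2\|g\|_2^2.$$

For general $f$ and $N\ge3$, write $f=\sum_{j\ge0}f_j$. Here $f_0=\Pi_{\le N}f$, and $f_j$ has frequencies $2^{j-1}N<|\xi|\le2^jN$ for $j\ge 1$. We have
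$$\|f_j\|_2\lesssim2^{-js}\|f\|_{s,N},\qquad\log(2^jN)\le(1+j)\log N.$$
Summing over $j$ shows that, if $|I|\log N\le1$, then (W) holds with
$$\eta=C(|I|\log N)^\gamma.$$

Suppose now that $\|v_{t_0}\|_{H^s}\le N^s$. Conservation of mass gives $\|v_{t_0}\|_{s,N}\le\|u_0\|_2+1$. Proposition 2.3 extends the solution for a time $c/\log N$, or up to time $T$. On this interval $\|v_t\|_{H^s}\le(AN)^s$. The constants $c>0$ and $A>1$ depend only on $s$, $T$, $w$ and a bound for the mass.

Repeat with $N$ replaced by $AN,A^2N,\dots$. Since
$$\sum_{j\ge0}\frac c{\log(A^jN)}=\infty,$$
we reach time $T$ in finitely many steps. The number of steps is uniform on bounded sets of data, which gives Lipschitz dependence. ∎

## 5. Proof of Theorem C

Now $M=\mathbb R^d$, $w=W$ and $p\le1+6/d$. We use the augmented Brownian filtration $(\mathcal F_t)$.

### 5.1 Itô's formula and stopping times

Let $u$ be the maximal solution from Section 2. The truncated solutions are adapted and converge locally uniformly on $[0,T^*)$. By the blow-up alternative, $T^*>t$ holds exactly when $\limsup_n\sup_{[0,t]}\|v^n\|_{H^1}<\infty$. Hence $T^*$ is a stopping time and $u$ is adapted.

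We also have
$$\int_0^t\|u_{t'}\|_\infty^{p-1}dt'<\infty\qquad\text{for }t<T^*. \tag{5.1}$$
For $d=1$ this is Sobolev embedding. For $d=2,3$, the Strichartz and Sobolev inequalities give $\|Sf\|_{L^3_\tau L^\infty_x}\lesssim\|f\|_{H^1}$. Apply Lemma 2.2 with $n_t(f)=\|U_tf\|_\infty$ and $q=3\ge p-1$. It follows from (5.1) that $v$ is locally absolutely continuous in $H^1$.

For a real functional $\Psi$ on $H^1$, write
$$\Psi'(f)=\partial_\tau\Psi(S(\tau)f)\big|_{\tau=0},\qquad\Psi''(f)=\partial_\tau^2\Psi(S(\tau)f)\big|_{\tau=0}.$$
For $f\in H^1\cap L^\infty$, write $\mathcal N\Psi(f)=D\Psi(f)[-i\lambda F(f)]$.

Suppose that $\Psi\in C^1(H^1)$ and that $\Psi',\Psi''$ are continuous on $H^1$. Since $v$ is absolutely continuous, Itô's formula for $\Psi(S(W_t)v_t)$ reads
$$d\Psi(u)=\Psi'(u)\,dW+\big(\tfrac12\Psi''(u)+\mathcal N\Psi(u)\big)\,dt. \tag{5.2}$$

For $2^j>\|\nabla u_0\|_2$, let $\sigma_j$ be the first time at which $\|\nabla u\|_2=2^j$, with $\sigma_j=\infty$ if there is none. Then $\sigma_j\uparrow T^*$. Let $h\in(0,1)$, to be chosen at the end. Fix $j$ so large that $N:=2^{j+1}$ satisfies $Nh^{1/2}\ge1$. On the event $\{\sigma_j<\infty\}$, put
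$$\sigma=\sigma_j,\qquad\sigma'=\min(\sigma_{j+1},\sigma_j+h),\qquad\mathbb E_\sigma=\mathbb E[\,\cdot\mid\mathcal F_\sigma].$$
On $[\sigma,\sigma']$ we have $\|\nabla u\|_2\le N$.

**From now on, implicit constants are deterministic and depend only on $d$, $p$ and $\|u_0\|_2$.** All stochastic integrands below are bounded on $[\sigma,\sigma']$, so their integrals have conditional mean zero.

Set
$$r=2+\frac6d\in\{8,5,4\},\qquad r'=\frac r{r-1},\qquad Y(f)=1+\|f\|_r^r.$$

### 5.2 A stochastic interaction Morawetz estimate

**Lemma 5.1.** $\displaystyle\ \mathbb E_\sigma\int_\sigma^{\sigma'}Y(u_t)\,dt\lesssim Nh^{1/2}.$

*Proof.* For $\varepsilon>0$ let
$$\alpha_\varepsilon(x)=\int_\varepsilon^\infty\big(1-e^{-|x|^2/y^2}\big)\,dy.$$
Its radial derivative is $2\int_0^{|x|/\varepsilon}e^{-z^2}dz$. Hence $0\le\nabla^2\alpha_\varepsilon\le2/\varepsilon$ as quadratic forms.

Take $R=Nh^{1/2}\ge1$ and $\varepsilon<1/2$, and set $\alpha=\alpha_\varepsilon-\alpha_R$. This function is smooth with bounded derivatives, and
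$$0\le\alpha\le R,\qquad\nabla^2\alpha\ge-2/R.$$
The Fourier transform of $-\Delta^2\alpha$ is
$$\pi^{d/2}|\xi|^{3-d}\int_{\varepsilon|\xi|}^{R|\xi|}z^de^{-z^2/4}\,dz.$$
It is nonnegative, and it is at least $c|\xi|^{3-d}$ for $1\le|\xi|\le1/(2\varepsilon)$.

With $\nu=|f|^2$, define
$$V(f)=\iint\alpha(x-y)\,\nu(x)\nu(y)\,dx\,dy.$$
Since $\operatorname{Re}(\bar f\cdot iF(f))=0$, we have $\mathcal NV=0$ for either sign of $\lambda$.

Apply the virial identity for the free equation on $\mathbb R^{2d}$ to $f(x)f(y)$, with weight $\alpha(x-y)$. It gives
$$V''(f)=4\iint\nabla^2\alpha(x-y)(Z,\bar Z)-4\iint\Delta^2\alpha(x-y)\,\nu(x)\nu(y),$$
where $Z=f(y)\nabla f(x)-f(x)\nabla f(y)$. Note that $\iint|Z|^2\le4\|f\|_2^2\|\nabla f\|_2^2$. Thus, on $[\sigma,\sigma']$,
$$0\le V(u)\lesssim R,\qquad V''(u)\ge c\int_{1\le|\xi|\le1/(2\varepsilon)}|\xi|^{3-d}|\hat\nu|^2\,d\xi-\frac{CN^2}R.$$

Take conditional expectations in (5.2) and let $\varepsilon\downarrow0$. For $|\xi|\le1$ use $|\hat\nu|\le\|u_0\|_2^2$. We obtain
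$$\mathbb E_\sigma\int_\sigma^{\sigma'}\|\nu_t\|_{H^{(3-d)/2}}^2\,dt\lesssim R+\frac{hN^2}R+h\lesssim Nh^{1/2}.$$

It remains to check that $\int\nu^{1+3/d}\lesssim\|\nu\|_{H^{(3-d)/2}}^2$.

* For $d=3$ this is immediate.
* For $d=2$, use $\int\nu^{5/2}\le\|\nu\|_1^{1/2}\|\nu\|_4^2$ and $H^{1/2}\subset L^4$.
* For $d=1$, use the Gagliardo–Nirenberg inequality $\|\nu\|_4^4\lesssim\|\nu\|_1^2\|\partial_x\nu\|_2^2$. ∎

### 5.3 Control along the free flow

Let $\|f\|_2=\|u_0\|_2$ and $\|\nabla f\|_2\le N$, and write $Y_\tau=Y(S(\tau)f)$. The Gagliardo–Nirenberg inequality gives $Y_\tau\lesssim N^3$. The pair $(2r/3,r)$ is Strichartz admissible, so $\int_{-1}^1Y_\tau^{2/3}d\tau\lesssim1$. Consequently,
$$\int_{-1}^1Y_\tau^\mu\,d\tau\lesssim N^{3\mu-2}\qquad\text{for }\tfrac23\le\mu\le1. \tag{5.3}$$

For $2\le q\le r-1$ we have $2\le qr'\le r$, and therefore $\||f|^q\|_{r'}\lesssim Y(f)^{1/r'}$. This applies in particular to $q=p$. The dispersive estimate $\|S(\tau)\|_{L^{r'}\to L^r}\lesssim|\tau|^{-3/r}$ then gives, for $q\in\{p,r-1\}$,
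$$\Big|\mathcal N\big(\|S(\tau)\,\cdot\,\|_{q+1}^{q+1}\big)(f)\Big|\lesssim\int|S(\tau)F(f)|\,|S(\tau)f|^q\,dx\lesssim|\tau|^{-3/r}(Y_0Y_\tau)^{1/r'}. \tag{5.4}$$
Define
$$B(f)=\int_{-1}^1|\tau|^{-3/r}(Y_0Y_\tau)^{1/r'}\,d\tau.$$

**Lemma 5.2.** *If $N$ is larger than a constant depending only on $d$, $p$ and $\|u_0\|_2$, then*
$$\mathbb E_\sigma\int_\sigma^{\sigma'}B(u_t)\,dt\lesssim N^2h^{1/2}.$$

*Proof.* Let
$$k(\tau)=\begin{cases}N^3(N^2|\tau|)^{-3/r},&0<|\tau|\le N^{-2},\\ N^{-3}|\tau|^{-3},&N^{-2}<|\tau|\le1,\\ 0,&|\tau|>1,\end{cases}\qquad Q(f)=\int k(\tau)Y_\tau\,d\tau.$$
Then $\kappa:=\int k\lesssim N$ and $\int|\tau|k\lesssim N^{-1}$.

*Step 1: a pointwise bound.* Hölder's inequality gives
$$B\le Y_0^{1/r'}Q^{1/r}\Big(\int_{-1}^1\big(k^{-1}|\tau|^{-3}Y_\tau^{r-2}\big)^{\frac1{r-1}}d\tau\Big)^{1/r'}.$$
For $|\tau|\le N^{-2}$ the last integrand is $O(k(\tau))$, because $Y_\tau\lesssim N^3$. This region contributes $O(N)$.

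For $|\tau|>N^{-2}$ the integrand equals $N^{3/(r-1)}Y_\tau^{(r-2)/(r-1)}$. Since $r\ge4$, we have $\frac{r-2}{r-1}\ge\frac23$. By (5.3), this region also contributes $O(N)$. Hence
$$B\lesssim(NY)^{1/r'}Q^{1/r}\lesssim NY+Q. \tag{5.5}$$

*Step 2: an integrated bound for $Q$.* Put
$$g(\tau)=\int_{|\tau|}^\infty(y-|\tau|)\,k(y)\,dy,\qquad\Psi(f)=\int g(\tau)Y_\tau\,d\tau.$$
The function $g$ is supported in $[-1,1]$ and satisfies $0\le g\lesssim N^{-1}$. Its second distributional derivative is $k-\kappa\delta_0$. By (5.3), (5.4) and (5.5),
$$0\le\Psi\lesssim1,\qquad\Psi''=Q-\kappa Y,\qquad|\mathcal N\Psi|\lesssim N^{-1}B\lesssim Y+N^{-1}Q.$$
The functionals $\Psi'$ and $\Psi''$ are continuous on $H^1$, so (5.2) applies. It gives
$$\Big(\frac12-\frac CN\Big)\,\mathbb E_\sigma\int_\sigma^{\sigma'}Q(u_t)\,dt\lesssim1+N\,\mathbb E_\sigma\int_\sigma^{\sigma'}Y(u_t)\,dt.$$
The expectation on the left is finite, since $Q\lesssim N^4$. For $N\ge4C$, Lemma 5.1 bounds it by a constant times $N^2h^{1/2}$. Now apply (5.5) and Lemma 5.1 once more. ∎

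### 5.4 The kinetic energy

Let $P(f)=\|f\|_{p+1}^{p+1}$, so that $P\lesssim Y$. For $f\in H^1\cap L^\infty$, write
$$P'(f)=(p+1)\operatorname{Im}\int\overline{\nabla F(f)}\cdot\nabla f\,dx.$$
Since $v$ is absolutely continuous in $H^1$, the computation in (3.1) gives
$$\|\nabla u_{\sigma'}\|_2^2-\|\nabla u_\sigma\|_2^2=-\frac{2\lambda}{p+1}\int_\sigma^{\sigma'}P'(u_t)\,dt. \tag{5.6}$$

Fix $\chi\in C_c^\infty(-1,1)$ equal to $1$ near $0$, and let $\zeta(\tau)=\frac12\operatorname{sgn}(\tau)\chi(\tau)$. Then $\partial_\tau\zeta=\delta_0+\zeta_1$ with $\zeta_1\in C_c^\infty(-1,1)$. Define the corrector
$$G(f)=\int\zeta(\tau)P(S(\tau)f)\,d\tau.$$
For smooth $f$,
$$G'=-P-\int\zeta_1(\tau)P(S(\tau)f)\,d\tau,\qquad G''=-P'+G_1,$$
where $G_1(f)=\int\partial_\tau\zeta_1(\tau)\,P(S(\tau)f)\,d\tau$. The formula for $G'$ holds on all of $H^1$. By (5.3) and (5.4),
$$|G|+|G_1|\lesssim N,\qquad|G'|\lesssim Y+N,\qquad|\mathcal NG|\lesssim B. \tag{5.7}$$

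Itô's formula for $G$ reads
$$\int_\sigma^{\sigma'}P'(u)\,dt=2G(u_\sigma)-2G(u_{\sigma'})+2\int_\sigma^{\sigma'}G'(u)\,dW+\int_\sigma^{\sigma'}\big(G_1+2\mathcal NG\big)(u)\,dt. \tag{5.8}$$
This needs a justification, because $P'$ need not be continuous on $H^1$. Apply (5.2) to $f\mapsto G(\varphi_n*f)$, where $\varphi_n$ is a smooth approximate identity in $x$. Convolution commutes with $S(\tau)$. For almost every $t$ we have $P'(\varphi_n*u_t)\to P'(u_t)$, with the bound $CN^2\|u_t\|_\infty^{p-1}$. This bound is integrable by (5.1). The other terms converge because $G$, $DG$, $G'$ and $G_1$ are continuous and bounded on bounded subsets of $H^1$, and $F(u)\in L^1_tH^1$. This proves (5.8).

By the Itô isometry, the bound $Y\lesssim N^3$ and Lemma 5.1,
$$\mathbb E_\sigma\Big|\int_\sigma^{\sigma'}G'(u)\,dW\Big|^2\lesssim N^3\,\mathbb E_\sigma\int_\sigma^{\sigma'}Y(u)\,dt+N^2\lesssim N^4h^{1/2}.$$
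Combining this with (5.6)–(5.8) and Lemma 5.2 gives
$$\mathbb E_\sigma\Big|\|\nabla u_{\sigma'}\|_2^2-\|\nabla u_\sigma\|_2^2\Big|\lesssim N+N^2h^{1/4}+N^2h^{1/2}\lesssim N^2h^{1/4}. \tag{5.9}$$
The last step uses $Nh^{1/2}\ge1$.

### 5.5 Conclusion

If $\sigma_{j+1}\le\sigma_j+h$, the difference in (5.9) equals $\frac34N^2$. Markov's inequality therefore gives, on $\{\sigma_j<\infty\}$ and for all large $j$,
$$\mathbb P\big(\sigma_{j+1}\le\sigma_j+h\mid\mathcal F_{\sigma_j}\big)\le Ch^{1/4}.$$
The constant $C$ does not depend on $j$ or $h$. Choose $h$ with $Ch^{1/4}\le\frac12$.

By the conditional Borel–Cantelli lemma, almost surely either some $\sigma_j$ is infinite, or $\sigma_{j+1}>\sigma_j+h$ for infinitely many $j$. In both cases $T^*=\lim_j\sigma_j=\infty$. ∎

## References

[BBD] R. Belaouar, A. de Bouard, A. Debussche, *Numerical analysis of the nonlinear Schrödinger equation with white noise dispersion*, Stoch. PDE Anal. Comput. 3 (2015), 103–132.

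[BD] J. Bourgain, C. Demeter, *The proof of the $\ell^2$ decoupling conjecture*, Ann. of Math. 182 (2015).

[CaG] R. Catellier, M. Gubinelli, *Averaging along irregular curves and regularisation of ODEs*, Stochastic Process. Appl. 126 (2016).

[Caz] T. Cazenave, *Semilinear Schrödinger Equations*, Courant Lecture Notes 10, 2003.

[CG] K. Chouk, M. Gubinelli, *Nonlinear PDEs with modulated dispersion I: Nonlinear Schrödinger equations*, Comm. PDE 40 (2015); arXiv:1303.0822.

[CGLLO] K. Chouk, M. Gubinelli, G. Li, J. Li, T. Oh, *Nonlinear PDEs with modulated dispersion II: Korteweg–de Vries equation*, arXiv:1406.7675.

[CGT] J. Colliander, M. Grillakis, N. Tzirakis, *Tensor products and correlation estimates with applications to nonlinear Schrödinger equations*, Comm. Pure Appl. Math. 62 (2009).

[CKSTT] J. Colliander, M. Keel, G. Staffilani, H. Takaoka, T. Tao, *Global existence and scattering for rough solutions of a nonlinear Schrödinger equation on $\mathbb R^3$*, Comm. Pure Appl. Math. 57 (2004).

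[dBD] A. de Bouard, A. Debussche, *The nonlinear Schrödinger equation with white noise dispersion*, J. Funct. Anal. 259 (2010).

[DR] R. Duboscq, A. Réveillac, *On a stochastic Hardy–Littlewood–Sobolev inequality with application to Strichartz estimates for a noisy dispersion*, Ann. H. Lebesgue 5 (2022).

[DT] A. Debussche, Y. Tsutsumi, *1D quintic nonlinear Schrödinger equation with white noise dispersion*, J. Math. Pures Appl. 96 (2011).

[Du] R. Duboscq, *On Strichartz estimates for a dispersion modulated by a time-dependent deterministic noise*, arXiv:1802.02356.

[FGP] F. Flandoli, M. Gubinelli, E. Priola, *Well-posedness of the transport equation by stochastic perturbation*, Invent. Math. 180 (2010).

[GLLO] M. Gubinelli, G. Li, J. Li, T. Oh, *Nonlinear PDEs with modulated dispersion IV: normal form approach and unconditional uniqueness*, arXiv:2505.24270.

[HK] S. Herr, B. Kwak, *Strichartz estimates and global well-posedness of the cubic NLS on $\mathbb T^2$*, Forum Math. Pi 12 (2024); arXiv:2309.14275.

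[Me] J. Messing, *Recent results on the modulated cubic nonlinear Schrödinger equation on $\mathbb T^2$*, arXiv:2512.07147.

[PV] F. Planchon, L. Vega, *Bilinear virial identities and applications*, Ann. Sci. Éc. Norm. Supér. 42 (2009).

[Ro] T. Robert, *Remarks on nonlinear dispersive PDEs with rough dispersion management*, arXiv:2410.23038.

[RY] D. Revuz, M. Yor, *Continuous Martingales and Brownian Motion*, 3rd ed., Springer, 1999.

[St] G. Stewart, *On the wellposedness for periodic nonlinear Schrödinger equations with white noise dispersion*, arXiv:2208.03391.

[Ta] T. Tanaka, *Remark on the local well-posedness for NLS with the modulated dispersion*, arXiv:2407.20005.
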